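\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\horo}{\mathsf{h}}
\newcommand{\geo}{\mathsf{g}}
\newcommand{\tc}{\mathsf{h}^{\alpha}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\dvol}{\diff\mathrm{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Correlations of horocycle time-changes]
{A short proof of the mixing asymptotics\\ for time-changes of horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ravotti recently showed that smooth time-changes of the horocycle flow on a compact quotient of $\SL_2(\R)$ mix at the same polynomial rate as the horocycle flow, with exact asymptotics if the Casimir operator has an eigenvalue in $(0,1/4)$. We give a short proof of a stronger statement: whatever the spectral gap, the correlations of the two flows agree up to an error which is smaller than the mixing rate by a power of time. Shearing is used only to bound a derivative of the correlation function. Taylor's formula then replaces the correlations by their averages in time, and these are compared by means of the classical upper bound for horocycle integrals.
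\end{abstract}

\maketitle

\section{Introduction}

The horocycle flow on a compact hyperbolic surface is the best understood parabolic flow, largely because representation theory applies to it. In particular, Ratner \cite{Rat1} found its rate of mixing, and Burger \cite{Bur} and Flaminio and Forni \cite{FlaFo} found the rate at which its orbits equidistribute. A smooth change of speed along the orbits destroys the homogeneous structure, and typically produces a flow which is not even measurably isomorphic to the original one \cite{Rat2, FlaFo}. One may then ask which quantitative properties survive.

Marcus \cite{Mar} proved that these time-changes are mixing, by observing that they shear short geodesic arcs along the orbits. Forni and Ulcigrai \cite{FU} made this effective and obtained polynomial decay of correlations, with half of Ratner's exponent. The full exponent was reached by Ravotti \cite{Rav2}. His proof starts from a complete asymptotic expansion of horocycle integrals and from the regularity of its coefficients. It combines these with refinements of the estimate of Forni and Ulcigrai, and with the mixing of the geodesic flow, to control correlations weighted by the distortion of the shear.

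This paper gives a proof which needs none of these tools. It uses two facts, both about the unperturbed flow and both also used in \cite{Rav2}: the behaviour of its correlations, and an upper bound, not necessarily sharp, for its ergodic integrals.

\medskip

We keep the setting of \cite{Rav2}. Thus $\Gamma$ is a cocompact lattice in $\SL_2(\R)$, and $\vol$ is the Haar probability measure on $M=\Gamma\backslash\SL_2(\R)$. The matrices
\[
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
are regarded as vector fields on $M$. The geodesic and horocycle flows are $\geo_t(x)=x\exp(tX)$ and $\horo_t(x)=x\exp(tU)$. We write $W^k(M)$ for the $L^2$-Sobolev space of order $k$, and $\mu_0$ for the least positive eigenvalue of the Casimir operator $\square=-X^2+X-UV$. Put $\nu_0=\sqrt{1-4\mu_0}$ if $\mu_0<1/4$, and $\nu_0=0$ otherwise.

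Given a positive function $\alpha$ with $\vol(\alpha)=1$, the time-change $\{\tc_t\}_{t\in\R}$ is the flow of $\alpha^{-1}U$. It leaves the probability measure $\vol_\alpha=\alpha\vol$ invariant. Ravotti's theorem reads as follows.

\begin{theorem}[{\cite[Theorem 2]{Rav2}}]\label{thm:Ravotti}
There is $\delta_0>0$, depending only on $M$, with the following property. To each positive $\alpha\in W^7(M)$ with $\vol(\alpha)=1$ one can associate a constant $C_\alpha$ and a bilinear form $\cC_\alpha$ on $W^7(M)$ so that, whenever $f,\ell\in W^7(M)$ satisfy $\vol_\alpha(f)=\vol_\alpha(\ell)=0$ and $t\geq2$, the correlation
\[
c_\alpha(t)=\int_M f\circ\tc_t\cdot\ell\dvol_\alpha
\]
obeys
\begin{align*}
|c_\alpha(t)|&\leq C_\alpha\|f\|_{W^7}\|\ell\|_{W^7}\,t^{-1}
&&\text{if }\mu_0>1/4,\\
|c_\alpha(t)|&\leq C_\alpha\|f\|_{W^7}\|\ell\|_{W^7}\,t^{-1}(\log t)^2
&&\text{if }\mu_0=1/4,\\
|c_\alpha(t)-t^{-1+\nu_0}\cC_\alpha(f,\ell)|&\leq C_\alpha\|f\|_{W^7}\|\ell\|_{W^7}\,t^{-1+\nu_0-\delta_0}
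&&\text{if }\mu_0<1/4.
\end{align*}
\end{theorem}

We deduce all three cases from a single comparison with the horocycle flow.

\begin{theorem}\label{thm:main}
For each positive $\alpha\in W^7(M)$ with $\vol(\alpha)=1$ there is a constant $C_\alpha$ so that, whenever $f,\ell\in W^6(M)$ satisfy $\vol_\alpha(f)=\vol_\alpha(\ell)=0$ and $t\geq2$,
\[
\left|\int_M f\circ\tc_t\cdot\ell\dvol_\alpha-\int_M(\alpha f)\circ\horo_t\cdot\alpha\ell\dvol\right|
\leq C_\alpha\|f\|_{W^6}\|\ell\|_{W^6}\,t^{-\frac{51}{50}(1-\nu_0)}.
\]
\end{theorem}

This gives slightly more than Theorem~\ref{thm:Ravotti}. The observables need only belong to $W^6(M)$, and for $\mu_0=1/4$ the factor $(\log t)^2$ becomes $\log t$, as for the horocycle flow. The difference in Theorem~\ref{thm:main} was considered in \cite[Proposition 3]{Rav2}, for $\mu_0>1/4$ and $\alpha f,\alpha\ell$ in the principal series, and was bounded there by a multiple of $\|\alpha-1\|_{W^7}^{1/2}\,t^{-1}$. We find that it is of lower order than $t^{-1}$. The constant $51/50$ has not been optimized.

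\medskip

The proof has two steps. First, six integrations by parts along the geodesic flow show that the sixth derivative of $c_\alpha$ is $O(t^{-6})$ (Lemma~\ref{lem:key}). Hence $c_\alpha(t)$ is very close to a suitable average of $c_\alpha$ over a window of length $H$ somewhat smaller than $t$. Second, averaging the correlation amounts to averaging \emph{both} observables along orbits. The averaged observables are small and vary slowly, so the time-change hardly affects their correlation (Proposition~\ref{prop:averages}).

A single integration by parts of this kind is the usual way to treat correlations of coboundaries, see \cite{FU} and \cite[Section 5]{Rav2}, and it is closely related to the commutator method of Tiedra de Aldecoa \cite{Tie}. For the unperturbed flow, Richard and Tiedra de Aldecoa \cite[Section 3.7]{RT} obtained decay estimates of higher order by iterating commutators. Smoothing by a kernel with vanishing moments is also a standard device. What we add is the observation that the iteration can be carried out for time-changes, and that it reduces the sharp asymptotics to a crude comparison of averages.

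\medskip

\paragraph{\textbf{Notation}}
\begin{itemize}
\item Constants implied by $\ll$ and $O(\cdot)$ depend only on $M$, on fixed cut-off functions, and on upper bounds for $\|\alpha\|_{W^7}$ and $\|1/\alpha\|_\infty$.
\item We fix $\beta=0.495\,(1-\nu_0)$, so that $0<\beta<\frac{1-\nu_0}{2}\leq\frac12$.
\item Observables are real-valued, which is no restriction by bilinearity. Since $\dim M=3$, we have $\|w\|_\infty\ll\|w\|_{W^2}$ and $\|vw\|_{W^6}\ll\|v\|_{W^6}\|w\|_{W^6}$.
\end{itemize}

\section{Preliminaries}

\subsection{The horocycle flow}

For a continuous function $w$ on $M$, let
\[
I_w(x,r)=\int_0^r w(\horo_u x)\diff u,\qquad (x,r)\in M\times\R.
\]
These are the two known facts that we use.

\begin{theorem}\label{thm:classical}
Let $w,v\in W^6(M)$ satisfy $\vol(w)=\vol(v)=0$.
\begin{itemize}
\item[(a)] For all $x\in M$ and $r\in\R$,
\begin{equation}\label{eq:deviation}
|I_w(x,r)|\ll\|w\|_{W^6}\,|r|^{1-\beta}.
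\end{equation}
\item[(b)] There are $\delta_1>0$ and a bilinear form $\cC$ on $W^6(M)$, both depending only on $M$, such that, for $t\geq2$,
\[
\int_M w\circ\horo_t\cdot v\dvol=
\begin{cases}
O\big(\|w\|_{W^6}\|v\|_{W^6}\,t^{-1}\big)&\text{if }\mu_0>1/4,\\
O\big(\|w\|_{W^6}\|v\|_{W^6}\,t^{-1}\log t\big)&\text{if }\mu_0=1/4,\\
t^{-1+\nu_0}\cC(w,v)+O\big(\|w\|_{W^6}\|v\|_{W^6}\,t^{-1+\nu_0-\delta_1}\big)&\text{if }\mu_0<1/4.
\end{cases}
\]
\end{itemize}
\end{theorem}

Part (a), which is trivial for $|r|\leq1$, is due to Burger \cite{Bur}; see also \cite[Theorem 1.5]{FlaFo} and \cite[Theorem 2]{Rav1}. Part (b) is Ratner's theorem \cite{Rat1}, with the leading term given in \cite[Section 2]{FlaRav}. Some of these sources are written for $\PSL_2(\R)$. So that lattices without $-\mathrm{Id}$ are visibly covered, the appendix derives Theorem~\ref{thm:classical} from Ratner's upper bound, which is stated for $\SL_2(\R)$.

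\subsection{Time-changes}

Let $\alpha,f,\ell$ be as in Theorem~\ref{thm:main}, and put $F=\alpha f$ and $L=\alpha\ell$. Then $\vol(F)=\vol(L)=0$. Since $W^6(M)$ is an algebra, we may normalize so that $\|F\|_{W^6},\|L\|_{W^6}\leq1$. We have to show that
\begin{equation}\label{eq:goal}
|c_\alpha(t)-c_1(t)|\ll t^{-\frac{51}{50}(1-\nu_0)},\qquad\text{where}\quad c_1(t)=\int_M F\circ\horo_t\cdot L\dvol.
\end{equation}
Note that $c_1$ is what $c_\alpha$ becomes when $\alpha$ is replaced by $1$ and $F,L$ are kept fixed.

From now on we assume that $\alpha$, $F$ and $L$ are smooth. This is harmless: approximate them in $W^7(M)$, $W^6(M)$ and $W^6(M)$ respectively by smooth functions with the same integrals. The implied constants stay bounded, and, as the convergence also holds in $C^1$, the correlations converge for each fixed $t$.

Let $\eta=I_\alpha$, and let $\tau(x,\cdot)$ be the inverse of the increasing function $\eta(x,\cdot)$. Then $\tc_t(x)=\horo_{\tau(x,t)}(x)$ and $\partial_t\tau=(1/\alpha)\circ\tc_t$, so that $|\tau(x,t)|\ll|t|$ and
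\begin{equation}\label{eq:change}
I_w(x,\tau(x,t))=\int_0^t\frac{w}{\alpha}(\tc_s x)\diff s.
\end{equation}
Since $t-\tau(x,t)=I_{\alpha-1}(x,\tau(x,t))$, the bound \eqref{eq:deviation} gives
\begin{equation}\label{eq:tau}
|\tau(x,t)-t|\ll|t|^{1-\beta}\qquad\text{for all }x\in M,\ t\in\R.
\end{equation}

\subsection{The geodesic flow on orbit segments}

We think of $(x,r)\in M\times\R$ as the horocycle segment from $x$ to $\horo_rx$. Because $\geo_s\circ\horo_r=\horo_{e^{-s}r}\circ\geo_s$, the geodesic flow acts on segments by $(x,r)\mapsto(\geo_sx,e^{-s}r)$. This action has generator
\[
Z=X-r\partial_r,
\]
whose formal adjoint with respect to $\dvol\diff r$ is $1-Z$. Both endpoints of a segment move by $\geo_s$, and $I_w(\geo_sx,e^{-s}r)=e^{-s}I_{w\circ\geo_s}(x,r)$. Differentiating at $s=0$, we get, for smooth $w$,
\begin{equation}\label{eq:Z}
Z[w(x)]=(Xw)(x),\qquad Z[w(\horo_rx)]=(Xw)(\horo_rx),\qquad ZI_w=I_{(X-1)w}.
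\end{equation}
The shear of \cite{Mar, FU} is, in these coordinates, the function
\[
A=-Z\eta=\eta-I_{X\alpha}.
\]
As $\vol(X\alpha)=0$, we have $|I_{X\alpha}|\ll|r|^{1-\beta}\ll|\eta|^{1-\beta}$ by \eqref{eq:deviation}. Hence there is $t_0$, with $1\leq t_0\ll1$, such that
\begin{equation}\label{eq:A}
A\geq\eta/2\quad\text{on the open set}\quad N=\{\eta>t_0\}\subset M\times\R.
\end{equation}

\section{Shearing and the smoothness of correlations}

\subsection{The key lemma}

Each derivative in $t$ can be traded for a derivative along $Z$, at the gain of a factor $1/A$.

\begin{lemma}\label{lem:key}
For $t>t_0$ we have $|c_\alpha^{(6)}(t)|\ll t^{-6}$ and $|c_1^{(6)}(t)|\ll t^{-6}$.
\end{lemma}

\begin{proof}
The second bound is the case $\alpha=1$ of the first. For $G\in C^\infty(N)$ and $t>t_0$, set
\[
\langle G\rangle(t)=\int_M G(x,\tau(x,t))\,\frac{\dvol(x)}{\alpha(\tc_tx)},\qquad\text{and}\qquad\cD G=(1-Z)\Big(\frac GA\Big).
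\]
If $\psi\in C_c^\infty(t_0,\infty)$, then $\psi\circ\eta$ has compact support in $N$, and the substitution $r=\tau(x,t)$ shows that
\[
\int\langle G\rangle\,\psi\diff t=\int_N G\cdot\psi\circ\eta\dvol\diff r.
\]
Since $Z(\psi\circ\eta)=-A\cdot\psi'\circ\eta$, it follows that
\[
-\int\langle G\rangle\,\psi'\diff t=\int_N\frac GA\,Z(\psi\circ\eta)\dvol\diff r=\int_N\cD G\cdot\psi\circ\eta\dvol\diff r=\int\langle\cD G\rangle\,\psi\diff t.
\]
Thus $\langle G\rangle'=\langle\cD G\rangle$. Now $c_\alpha=\langle G_0\rangle$ for $G_0(x,r)=F(\horo_rx)L(x)$, and therefore $c_\alpha^{(6)}=\langle\cD^6G_0\rangle$.

By \eqref{eq:Z}, the Leibniz rule and induction on $k$, the function $\cD^kG_0$ is a finite linear combination, with universal coefficients, of terms
\begin{equation}\label{eq:terms}
A^{-k}\cdot(X^iF)(\horo_rx)\cdot(X^jL)(x)\cdot\frac{Z^{n_1}A}{A}\cdots\frac{Z^{n_p}A}{A},\qquad i+j+n_1+\dots+n_p\leq k,
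\end{equation}
with $p\geq0$. Take $k=6$ and $r=\tau(x,t)$. Then $A\geq t/2$ by \eqref{eq:A}, so $A^{-6}\ll t^{-6}$. It remains to see that the product of the other factors is bounded in $L^1(\vol)$. We call $i,j,n_1,\dots,n_p$ the orders of these factors.

We have $Z^nA=-I_{(X-1)^{n+1}\alpha}$ by \eqref{eq:Z}. So, by \eqref{eq:change}, a factor of order $n$ is dominated by a constant times one of
\[
|w|\circ\tc_t,\qquad|w|,\qquad\frac1t\int_0^t|w|\circ\tc_s\diff s,
\]
where $w$ is $X^nF$, $X^nL$ or $(X-1)^{n+1}\alpha$ respectively. In each case $\|w\|_{W^{6-n}}\ll1$. Factors of order $n\leq4$ are therefore uniformly bounded. As the orders add up to at most $6$, at most one factor has order $5$ or $6$. Its $L^1(\vol)$-norm is $\ll\|w\|_{L^2}\ll1$, because the time-change preserves $\vol_\alpha$, which is comparable to $\vol$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:Ravotti}}

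Fix $\phi\in C_c^\infty(-\frac14,\frac14)$ such that
\begin{equation}\label{eq:moments}
\int\phi(s)\diff s=1,\qquad\int s^k\phi(s)\diff s=0\quad\text{for }1\leq k\leq5.
\end{equation}
For instance, multiply a nonnegative bump function by the polynomial of degree at most $5$ determined by these six linear conditions, whose matrix is an invertible Gram matrix. For a continuous function $c$ on $\R$, define
\[
S_Hc(t)=\iint c\big(t+H(s-s')\big)\,\phi(s)\phi(s')\diff s\diff s'.
\]
The following comparison is proved in the next section.

\begin{proposition}\label{prop:averages}
For $1\leq H\leq t$,
\[
|S_Hc_\alpha(t)-S_Hc_1(t)|\ll H^{-\beta(3-\beta)}+t^{1-\beta}H^{-1-2\beta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both correlations are bounded, so we may assume that $t>2t_0$. Let $1\leq H\leq t$, and let $c$ be $c_\alpha$ or $c_1$. The average $S_Hc(t)$ involves only the values of $c$ on $[t/2,3t/2]$. By \eqref{eq:moments}, the operator $S_H$ fixes polynomials of degree at most $5$. Taylor's formula at $t$ and Lemma~\ref{lem:key} thus give $|S_Hc(t)-c(t)|\ll(H/t)^6$. Together with Proposition~\ref{prop:averages}, this yields
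\[
|c_\alpha(t)-c_1(t)|\ll(H/t)^6+H^{-\beta(3-\beta)}+t^{1-\beta}H^{-1-2\beta}.
\]
Choose $H=t^{1-0.35\beta}$. The three terms become $t^{-\kappa_1\beta}$, $t^{-\kappa_2\beta}$ and $t^{-\kappa_3\beta}$, where, since $\beta<1/2$,
\[
\kappa_1=2.1,\qquad\kappa_2=(3-\beta)(1-0.35\beta)\geq2.0625,\qquad\kappa_3=3-0.35(1+2\beta)\geq2.3.
\]
As $2.0625\cdot0.495>51/50$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ravotti}]
Apply Theorem~\ref{thm:main}, and then Theorem~\ref{thm:classical}(b) with $w=\alpha f$ and $v=\alpha\ell$. The three estimates follow, with $\cC_\alpha(f,\ell)=\cC(\alpha f,\alpha\ell)$ and $\delta_0=\min\{\delta_1,(1-\nu_0)/50\}$. They hold with $W^6$-norms in place of $W^7$-norms, and with $\log t$ in place of $(\log t)^2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:averages}}

Average the observables along the two flows:
\[
f_H=\int f\circ\tc_{Hs}\,\phi(s)\diff s,\qquad F_H=\int F\circ\horo_{Hs}\,\phi(s)\diff s,
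\]
and define $\ell_H$ and $L_H$ in the same way. By the invariance of $\vol_\alpha$ and of $\vol$,
\[
S_Hc_\alpha(t)=\int_M f_H\circ\tc_t\cdot\ell_H\dvol_\alpha,\qquad S_Hc_1(t)=\int_M F_H\circ\horo_t\cdot L_H\dvol.
\]
Integrating by parts in $s$, and using \eqref{eq:change} for the first identity, we find
\begin{gather*}
f_H(x)=-\frac1H\int I_F(x,\tau(x,Hs))\,\phi'(s)\diff s,\\
F_H(x)=-\frac1H\int I_F(x,Hs)\,\phi'(s)\diff s,\qquad
UF_H(x)=\frac1{H^2}\int I_F(x,Hs)\,\phi''(s)\diff s.
\end{gather*}
By \eqref{eq:tau}, the difference $I_F(x,\tau(x,Hs))-I_F(x,Hs)$ is the integral of $F$ over a horocycle segment of length $O(H^{1-\beta})$. It is therefore $O(H^{(1-\beta)^2})$ by \eqref{eq:deviation}. Applying \eqref{eq:deviation} also to each of the three formulas, we get
\begin{equation}\label{eq:averaged}
\|f_H\|_\infty+\|F_H\|_\infty\ll H^{-\beta},\qquad\|UF_H\|_\infty\ll H^{-1-\beta},\qquad\|f_H-F_H\|_\infty\ll H^{-\beta(2-\beta)}.
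\end{equation}
The same bounds hold for $\ell_H$ and $L_H$. We now pass from $S_Hc_\alpha(t)$ to $S_Hc_1(t)$ by three replacements.

\medskip

\noindent\textbf{The observables.}
By \eqref{eq:averaged}, replacing $f_H$ and $\ell_H$ by $F_H$ and $L_H$ changes the integral by $O(H^{-\beta(2-\beta)}H^{-\beta})=O(H^{-\beta(3-\beta)})$.

\medskip

\noindent\textbf{The flow.}
By \eqref{eq:tau} and \eqref{eq:averaged}, replacing $F_H\circ\tc_t$ by $F_H\circ\horo_t$ then changes it by at most
\[
\|\tau(\cdot,t)-t\|_\infty\,\|UF_H\|_\infty\,\|L_H\|_\infty\ll t^{1-\beta}H^{-1-2\beta}.
\]

\medskip

\noindent\textbf{The measure.}
We are left with $\int_MP\dvol_\alpha$, where $P=F_H\circ\horo_t\cdot L_H$. By \eqref{eq:averaged}, we have $\|P\|_\infty+H\|UP\|_\infty\ll H^{-2\beta}$. The invariance of $\vol$, an integration by parts in $r$, and \eqref{eq:deviation} give
\[
\begin{split}
\left|\int_MP\cdot(\alpha-1)\dvol\right|&=\left|\frac1H\int_M\int_0^HP(\horo_rx)\,\partial_rI_{\alpha-1}(x,r)\diff r\dvol(x)\right|\\
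&\ll H^{-\beta}\big(\|P\|_\infty+H\|UP\|_\infty\big)\ll H^{-3\beta}\leq H^{-\beta(3-\beta)}.
\end{split}
\]
Since $\int_MP\dvol=S_Hc_1(t)$, adding the three errors proves the proposition. \qed

\appendix

\section{The classical estimates for lattices in $\SL_2(\R)$}

No novelty is claimed here. We check that Theorem~\ref{thm:classical} holds whether or not $-\mathrm{Id}\in\Gamma$. Write $c[w,v](t)=\int_Mw\circ\horo_t\cdot v\dvol$.

Ratner's bound \cite[Theorems 1--3]{Rat1} is the following; the dependence on the norms is spelled out in \cite{Mat}. \emph{Let $\mathcal H\subset L^2(M)$ be a closed $\SL_2(\R)$-invariant subspace orthogonal to the constants, and let $\mu$ be the least positive eigenvalue of $\square$ on $\mathcal H$. For $w,v\in\mathcal H\cap W^3(M)$ and $t\geq2$,}
\begin{equation}\label{eq:Ratner}
|c[w,v](t)|\ll\|w\|_{W^3}\|v\|_{W^3}\cdot
\begin{cases}
t^{-1}&\text{if }\mu>1/4,\\
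t^{-1}\log t&\text{if }\mu=1/4,\\
t^{-1+\sqrt{1-4\mu}}&\text{if }\mu<1/4.
\end{cases}
\end{equation}
We also use the commutation relations
\begin{equation}\label{eq:Ad}
X(w\circ\horo_t)=(Xw+tUw)\circ\horo_t,\qquad V(w\circ\horo_t)=(Vw-2tXw-t^2Uw)\circ\horo_t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(a)]
For $T\geq1$ and $\chi\in C_c^\infty(\R)$, let
\[
Q[w,\chi]=\int w\circ\geo_{-\log T}\circ\horo_s\,\chi(s)\diff s=\Big(\int w\circ\horo_{Ts}\,\chi(s)\diff s\Big)\circ\geo_{-\log T}.
\]
By \eqref{eq:Ratner}, we have $|c[w,w](t)|\ll\|w\|_{W^3}^2|t|^{-2\beta}$ for all $t\neq0$. As $2\beta<1$, expanding the square gives $\|Q[w,\chi]\|_{L^2}\ll T^{-\beta}\|w\|_{W^3}$. By \eqref{eq:Ad}, the derivatives of $Q[w,\chi]$ have the same form:
\begin{gather*}
UQ[w,\chi]=-Q[w,\chi'],\qquad XQ[w,\chi]=Q[Xw,\chi]-Q[w,(s\chi)'],\\
VQ[w,\chi]=T^{-1}Q[Vw,\chi]-2Q[Xw,s\chi]+Q[w,(s^2\chi)'].
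\end{gather*}
Hence $\|Q[w,\chi]\|_\infty\ll\|Q[w,\chi]\|_{W^2}\ll T^{-\beta}\|w\|_{W^5}$. In other words,
\[
\Big|\int w(\horo_rx)\,\chi(r/T)\diff r\Big|\ll T^{1-\beta}\|w\|_{W^5}\qquad\text{for all }x\in M,
\]
and this holds trivially for $0<T<1$ as well. Take a smooth $\rho$ with $\rho=1$ on $(-\infty,\frac13]$ and $\rho(s)+\rho(1-s)=1$, and let $\chi(s)=\rho(s)-\rho(2s)$. The indicator function of $(0,1)$ equals $\sum_{j\geq0}[\chi(2^js)+\chi(2^j(1-s))]$. Applying the last bound at the scales $2^{-j}T$, to $\chi$ at $x$ and to $\chi(-\,\cdot)$ at $\horo_Tx$, we get $|I_w(x,T)|\ll\|w\|_{W^5}\sum_{j\geq0}(2^{-j}T)^{1-\beta}$. This is \eqref{eq:deviation} for positive times, and $I_w(x,-T)=-I_w(\horo_{-T}x,T)$ gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(b)]
Only the case $\mu_0<1/4$ goes beyond \eqref{eq:Ratner}. The positive spectrum of $\square$ is discrete, so by \eqref{eq:Ratner} the components of $w$ and $v$ orthogonal to the $\mu_0$-eigenspace contribute only to the error term. We may thus assume that $\square w=\mu_0w$, and that $w$ and $v$ have $W^6$-norm at most $1$. Following Ratner's method, we derive a differential equation. Integrating \eqref{eq:Ad} against $v$, we see that, if $\|u\|_{W^1}\ll1$, then
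\begin{equation}\label{eq:two}
c[Uu,v](t)=O(t^{-1}),\qquad t\,c[u,v]'(t)+2c[Xu,v](t)=O(t^{-1}).
\end{equation}
Write $w=w_++w_-$, where $w_\pm=\frac{1}{2\nu_0}\big(\nu_0\pm(2X-1)\big)w$. The equation $\square w=\mu_0w$ becomes
\[
2Xw_\pm=(1\pm\nu_0)w_\pm\mp\frac{2}{\nu_0}UVw.
\]
Put $y_\pm=c[w_\pm,v]$. The second estimate in \eqref{eq:two} for $u=w_\pm$ and the first for $u=Vw$ give
\[
ty_\pm'+(1\pm\nu_0)y_\pm=O(t^{-1}),\qquad\text{that is,}\qquad(t^{1\pm\nu_0}y_\pm)'=O(t^{-1\pm\nu_0}).
\]
Hence $y_+=O(t^{-1})$, while $t^{1-\nu_0}y_-$ converges at the rate $O(t^{-\nu_0})$ to a limit $\cC(w,v)$, which is bilinear. Therefore $c[w,v](t)=t^{-1+\nu_0}\cC(w,v)+O(t^{-1})$. We extend $\cC$ to $W^6(M)$ by first projecting onto the $\mu_0$-eigenspace.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur}
M.~Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.

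\bibitem{FlaFo}
L.~Flaminio and G.~Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. \textbf{119} (2003), 465--526.

\bibitem{FlaRav}
L.~Flaminio and D.~Ravotti, \emph{Abelian covers of hyperbolic surfaces: equidistribution of spectra and infinite volume mixing asymptotics for horocycle flows}, arXiv:2207.08263.

\bibitem{FU}
G.~Forni and C.~Ulcigrai, \emph{Time-changes of horocycle flows}, J. Mod. Dyn. \textbf{6} (2012), 251--273.

\bibitem{Mar}
B.~Marcus, \emph{Ergodic properties of horocycle flows for surfaces of negative curvature}, Ann. of Math. \textbf{105} (1977), 81--105.

\bibitem{Mat}
C.~Matheus, \emph{Some quantitative versions of Ratner's mixing estimates}, arXiv:1312.1161.

\bibitem{Rat2}
M.~Ratner, \emph{Rigidity of time changes for horocycle flows}, Acta Math. \textbf{156} (1986), 1--32.

\bibitem{Rat1}
M.~Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

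\bibitem{Rav1}
D.~Ravotti, \emph{Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner} (with an appendix by E.~Corso), J. \'Ec. polytech. Math. \textbf{10} (2023), 305--334.

\bibitem{Rav2}
D.~Ravotti, \emph{Mixing asymptotics for time-changes of horocycle flows}, arXiv:2512.01488.

\bibitem{RT}
S.~Richard and R.~Tiedra de Aldecoa, \emph{Decay estimates for unitary representations with applications to continuous- and discrete-time models}, arXiv:2109.00108.

\bibitem{Tie}
R.~Tiedra de Aldecoa, \emph{Spectral analysis of time changes of horocycle flows}, J. Mod. Dyn. \textbf{6} (2012), 275--285.

\end{thebibliography}

\end{document}
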